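\documentclass[a4paper,11pt]{scrartcl}
\addtokomafont{disposition}{\rmfamily}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title{Forecast Evaluation of Prediction Regions:\\
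Existence and Uniqueness of\\ Elicitable Multivariate Quantiles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
We extend the interval score to prediction regions in $\R^d$. A forecaster may report
essentially any compact set without holes, and is charged the Green function of the set at
the observation plus a penalty on its capacity. For every distribution with a bounded
density (and a logarithmic moment if $d=2$), optimal reports exist and have exactly the
nominal coverage. For positive densities they are unique and thus define an exhaustively
elicitable functional. The optimal regions are nested, they are the usual ellipsoids for
elliptical distributions, and they generate the distribution through an analogue of inverse
transform sampling. We then show that this construction is forced. If a Euclidean
equivariant notion of quantile regions has such a sampling representation and is elicitable
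at a single level, by any measurable score, then its sampling rule agrees with ours on
regions with connected interior and a cone condition. Consequently, no such notion is affine
equivariant on convex bodies, and none represents all distributions by convex regions.
Finally, we characterise the new score among all invariant scores that add a penalty for
size to a penalty for missing the observation.
\end{abstract}

\section{Introduction}

Few decisions depend on a single uncertain number. A grid operator needs wind power and
demand together, an evacuation order depends on both coordinates of a storm, and a central
bank weighs inflation against growth. A natural way to communicate such uncertainty is a
\emph{prediction region}, a set which should contain the outcome with a prescribed
probability $\alpha$. Whoever receives regions from competing forecasters has to rank them.
Empirical coverage does not suffice, since useless regions can attain it. One needs a scoring
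function whose expectation is minimised by an informative region with the right coverage.

On the real line there is a classical solution. Up to a factor, the interval score of
\citet{Winkler} is
\begin{equation}\label{eq:winkler}
\dist(y,[a,b])+(1-\alpha)\,\frac{b-a}{2},
\end{equation}
and it elicits the central $\alpha$-prediction interval. Three facts explain its wide use
\citep{GR,Bracher}. First, the optimal interval has coverage exactly $\alpha$ for every
continuous distribution. Second, each level can be evaluated on its own, from the reported
interval and the observation alone. Third, the intervals at all levels amount to a full
probabilistic forecast, subject only to being nested: to sample from it, draw a level
uniformly and choose an endpoint of that interval with a fair coin.

\citet{FFHR} developed a theory of elicitability for set-valued functionals and showed that
several other natural intervals, among them the shortest one, are not elicitable; see also
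\citet{BG}. At the end of their Section~4 they raise the multivariate problem. They rule out
regions of minimal volume on classes containing two-point distributions, and mention
restricting the shape, for instance to balls. The available multivariate notions each lack
something. Density level sets at a fixed height have consistent scores
\citep{Hartigan,Meng}, but their coverage varies with the distribution. Regions based on
optimal transport have exact coverage \citep{CGHH,Hallin}, but we know of no score for a
single such region. This leaves two questions. Is there a score on regions of unrestricted
shape which retains the three facts above? And if so, how much choice is there?

In this paper we answer both questions. After fixing the framework
(Section~\ref{sec:framework}), we replace the distance in \eqref{eq:winkler} by the Green
function of the region, and the length by a function of its capacity
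(Section~\ref{sec:score}). Theorem~\ref{thm:elicit} shows that this \emph{capacity score}
elicits a region with coverage exactly $\alpha$, which need be neither convex nor connected.
Theorem~\ref{thm:quantile} shows that these regions are nested and that the third fact
survives, with the equilibrium measure of the region in place of the fair coin. To our
knowledge, this is the first score on a nonparametric class of regions whose optimal report
has exact coverage.

Our main structural result, Theorem~\ref{thm:unique}, shows that potential theory cannot be
avoided. One may replace the fair coin by any equivariant rule for choosing a boundary point,
and each rule gives a notion of quantile regions. If this notion is elicitable at even one
level, the rule must be the equilibrium measure on every region with connected interior.
No smoothness or invariance of the score is assumed. This yields impossibility results for
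affine equivariant and for convex quantile regions (Corollary~\ref{cor:impossible}). It also
leads to a characterisation of the capacity score which assumes no sampling rule
(Theorem~\ref{thm:char}).

The analytic objects in Section~\ref{sec:score} are known in weighted potential theory. The
expected score is a multiple of the functional of \citet{MS}, and the sampling formula is a
version of one due to \citet{BR}. Our contribution is to recognise that they solve the
forecast evaluation problem, to prove this in the required generality, and to establish the
uniqueness results. Section~\ref{sec:literature} discusses these and other connections.
Two technical proofs are given in the Appendix.

\section{Regions, scores and potentials}\label{sec:framework}

\subsection{Scoring functions for regions}

Throughout, $d\ge2$ and $\alpha\in(0,1)$. We write $B(z,r)$ for the closed ball with centre
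$z$ and radius $r>0$, and $\sigma$ for the uniform distribution on the unit sphere.
Let $\M$ be the class of distributions $F$ on $\R^d$ with a bounded Lebesgue density which,
if $d=2$, also satisfy $\int\log(1+|y|)\dd F(y)<\infty$. Let $\M_+\subset\M$ consist of those
whose density is positive almost everywhere. The restriction of $F$ to a set $A$, without
renormalisation, is $F|_A$.

For a compact set $C$, let $C^*\subseteq C$ be the support of Lebesgue measure restricted to
$C$. The two sets differ by a null set. Our action domain is
\[
\A=\{\emptyset\ne A\subset\R^d \mid A\text{ is compact},\ A=A^*,\ A^c\text{ is connected}\},
\]
and its elements are called \emph{regions}. The condition $A=A^*$ discards pieces without
volume, and the last condition excludes holes. A \emph{chain} is a family
$(A_t)_{t\in(0,1)}$ of regions with $A_s\subseteq A_t$ for $s<t$.

A \emph{score} on a class $\K\subseteq\A$ is a map $S\colon\K\times\R^d\to\R$ which is Borel
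measurable in its second argument. We put $\bar S(A,F)=\int S(A,y)\dd F(y)$ and call $A$
\emph{optimal} under $F$ if it minimises $\bar S(\cdot,F)$ over $\K$. In the terminology of
\citet{FFHR}, a functional $T\colon\M'\to\A$ is \emph{exhaustively elicitable} on a class
$\M'$ if, for some score on $\A$ with finite expectations, $T(F)$ is the only optimal region
under each $F\in\M'$. Such a score is \emph{strictly $\M'$-consistent} for $T$.

\subsection{Equilibrium measures}

Let $k(r)=-\log r$ if $d=2$ and $k(r)=r^{2-d}$ if $d\ge3$. The \emph{potential} and the
\emph{energy} of a measure $\mu$ are
\[
U^\mu(x)=\int k(|x-y|)\dd\mu(y),\qquad I(\mu)=\int U^\mu\dd\mu .
\]
The potential of a compactly supported positive measure is superharmonic, in particular lower
semicontinuous, and it is harmonic off the support. We use the following classical facts; see
\citet[Chapters I and II]{Landkof} and \citet[Chapter I]{ST} for (P1) and (P2).

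\begin{enumerate}[(P1)]
\item Each region $A$ carries a unique probability measure $\omega_A$ of minimal energy, its
\emph{equilibrium measure}. It is concentrated on $\partial A$, and $W(A):=I(\omega_A)$ is
finite. The \emph{Green function}
\[
g_A:=W(A)-U^{\omega_A}
\]
is non-negative and vanishes on $\interior A$. The set $A\cap\{g_A>0\}$ is null for Lebesgue
measure and for every compactly supported measure of finite energy.
\item For every $\psi\in C_c^\infty(\R^d)$ there is a constant $C_\psi$ such that
$|\int\psi\dd(\mu-\mu')|^2\le C_\psi\, I(\mu-\mu')$ for all compactly supported probability
measures $\mu,\mu'$ of finite energy.
\item Let $F\in\M$ and let $\nu\le F$ be a non-zero positive measure. Then $k(|x-y|)$ is
$F\otimes F$-integrable. The potential $U^\nu$ is continuous, superharmonic, and harmonic off
$\supp\nu$. At infinity it tends to $0$ if $d\ge3$ and to $-\infty$ if $d=2$. It lies in the
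Sobolev space $H^2_{\mathrm{loc}}$, and $-\Delta U^\nu$ is a positive multiple of the density
of $\nu$.
\end{enumerate}
The Sobolev regularity in (P3) is Theorem~9.9 of \citet{GT}. Integrability, continuity and
the limits follow by splitting the kernel into its singular part near zero and the remainder.

We note two consequences. Suppose that $\omega_A$ is concentrated on a compact set $C$ with
connected complement. On $C^c$ the function $g_A$ is harmonic and non-negative, and it is
positive near infinity. Hence
\begin{equation}\label{eq:positive}
g_A>0\quad\text{on }C^c.
\end{equation}
Taking $C=A$ shows that $\omega_A$ determines the region $A$. Next, for regions $A$ and $L$,
the non-negative numbers $\int g_A\dd\omega_L$ and $\int g_L\dd\omega_A$ have difference
$W(A)-W(L)$ and sum $I(\omega_A-\omega_L)$. One of them vanishes if the regions are nested.
Therefore
\begin{equation}\label{eq:key}
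\int g_A\dd\omega_L\ge\big(W(A)-W(L)\big)^+,
\quad\text{with equality if $A\subseteq L$ or $L\subseteq A$,}
\end{equation}
and equality always implies $I(\omega_A-\omega_L)=|W(A)-W(L)|$. By (P2), along a chain the map
$t\mapsto\omega_{A_t}$ is weakly continuous wherever the decreasing function
$t\mapsto W(A_t)$ is continuous. In particular, the mixture $\int_0^1\omega_{A_t}\dd t$ is
well defined.

\section{Prediction regions}\label{sec:score}

\subsection{Elicitability and exact coverage}

\begin{defn}[Capacity score]
The \emph{capacity score} at level $\alpha$ is
\[
S_\alpha\colon\A\times\R^d\to\R,\qquad S_\alpha(A,y)=g_A(y)-(1-\alpha)W(A).
\]
\end{defn}

The first term penalises a miss, and the second increases with the region. For $d=2$ we have
$-W(A)=\log\capa(A)$, where $\capa$ is the logarithmic capacity. For $d\ge3$ the Newtonian
capacity is $\capa(A)=1/W(A)$, and the equilibrium potential is a multiple of a hitting
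probability \citep{PS}, so that
\[
S_\alpha(A,y)=\frac{\alpha-\mathbf P(\text{Brownian motion started at $y$ hits $A$})}{\capa(A)}.
\]
For $d=1$ the corresponding kernel is $k(r)=-r$. Then
$\omega_{[a,b]}=(\delta_a+\delta_b)/2$ and $W([a,b])=-(b-a)/2$, and the definition returns
exactly \eqref{eq:winkler}.

\begin{thm}\label{thm:elicit}
For the capacity score $S_\alpha$ and any $F\in\M$ the following assertions hold.
\begin{enumerate}[\upshape(i)]
\item There is a largest optimal region $Q_\alpha(F)$. A region $A$ is optimal if and only if
$A\subseteq Q_\alpha(F)$ and $F(A)=\alpha$.
\item If $F\in\M_+$, then $Q_\alpha(F)$ is the only optimal region. Thus $S_\alpha$ is strictly
$\M_+$-consistent for $Q_\alpha$, and $Q_\alpha$ is exhaustively elicitable on $\M_+$.
\item A region $A$ is optimal if and only if $F(A)=\alpha$ and the potential of $F|_{A^c}$
attains its global maximum at every point of $A$.
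\end{enumerate}
\end{thm}

Part (iii) is the multivariate form of the equal-tails condition: the mass left outside the
region exerts no net attraction inside it. We first construct a region with this property.

\begin{lem}\label{lem:exist}
For $F\in\M$ there are a region $Q$ with $F(Q)=\alpha$ and a constant $c$ such that
$p:=c-U^{F|_{Q^c}}$ is non-negative, the set $C:=\{p=0\}$ is compact with connected
complement, and $Q=C^*$.
\end{lem}

\begin{proof}
The set $\Gamma=\{\gamma\in L^\infty(F)\mid 0\le\gamma\le1,\ \int\gamma\dd F=1-\alpha\}$ is
convex and weak* sequentially compact. If $\gamma_n\to\gamma$ weak* in $\Gamma$, then
$\gamma_n\otimes\gamma_n\to\gamma\otimes\gamma$ weak* in $L^\infty(F\otimes F)$, because
product functions span a dense subspace of $L^1(F\otimes F)$. By (P3), the energy
$I(\gamma F)$ therefore attains its minimum over $\Gamma$, say at $\nu=\gamma F$. The
first-order condition reads
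\begin{equation}\label{eq:foc}
\int U^\nu(\gamma'-\gamma)\dd F\ge0\qquad\text{for all }\gamma'\in\Gamma.
\end{equation}
Let $c$ be the supremum of $U^\nu$ on $\supp\nu$. It is finite, and positive if $d\ge3$.
We claim that $\gamma=1$ holds $F$-almost everywhere on $\{U^\nu<c\}$. Otherwise there is
$c'<c$ with $F(U^\nu<c',\,\gamma<1)>0$. By continuity, $\nu(U^\nu>c')>0$. Moving a little mass
from the second set to the first contradicts \eqref{eq:foc}.

By (P3), the set $\{U^\nu\ge c\}$ is compact. On its open subset $\{U^\nu>c\}$ the potential is
harmonic with boundary value $c$, so this subset is empty. Thus $U^\nu\le c$ everywhere, and
$C:=\{U^\nu=c\}$ is compact. Its complement has no bounded component, since the minimum
principle would give $U^\nu\ge c$ there.

The gradient of a Sobolev function vanishes almost everywhere on each of its level sets
\citep[Lemma~7.7]{GT}. Applying this to $U^\nu$ and then to its partial derivatives gives
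$\Delta U^\nu=0$ almost everywhere on $C$, that is, $\nu(C)=0$. Hence $\nu=F|_{C^c}$ and
$F(C)=\alpha$.

Put $Q=C^*$, so that $F(Q)=\alpha$ and $\nu=F|_{Q^c}$. The connected set $C^c$ lies in the
unbounded component of $Q^c$. A bounded component of $Q^c$ would thus be an open subset of
$C$, and hence of $C^*=Q$, which is absurd. So $Q$ is a region.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:elicit}]
Take $Q,C,c,p$ from Lemma~\ref{lem:exist} and let $\nu=F|_{Q^c}$. Since $\nu$ has mass
$1-\alpha$, Fubini's theorem gives, for every region $A$,
\[
\int g_A\dd\nu-(1-\alpha)W(A)=-\int U^{\omega_A}\dd\nu=-\int U^\nu\dd\omega_A .
\]
Consequently,
\begin{equation}\label{eq:excess}
\bar S_\alpha(A,F)=-c+\int_Q g_A\dd F+\int p\dd\omega_A .
\end{equation}
Both integrals are non-negative, and both vanish for $A=Q$. So $A$ is optimal if and only if
both vanish. By (P1) and \eqref{eq:positive}, the first vanishes if and only if
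$F(Q\setminus A)=0$. The second vanishes if $A\subseteq Q$. Conversely, if it vanishes, then
$\omega_A$ is concentrated on $C$. By \eqref{eq:positive} and (P1), $A\setminus C$ is then a
Lebesgue null set, and $A=A^*\subseteq C^*=Q$. This proves (i) with $Q_\alpha(F)=Q$.

If $F\in\M_+$, an optimal $A$ differs from $Q$ by a Lebesgue null set, so
$A=A^*=Q^*=Q$. This is (ii).

For (iii), an optimal $A$ satisfies $F(A)=\alpha$, $F|_{A^c}=\nu$ and $A\subseteq C$, so it
has the stated properties. Conversely, the derivation of \eqref{eq:excess} and of the
optimality of $Q$ used only these properties.
\end{proof}

\subsection{The optimal regions as multivariate quantiles}

\begin{thm}\label{thm:quantile}
\begin{enumerate}[\upshape(i)]
\item For $F\in\M$, the regions $Q_t(F)$, $t\in(0,1)$, form a chain. They are equivariant
under isometries and dilations of $\R^d$.
\item Every $F\in\M$ is recovered from its regions by
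\begin{equation}\label{eq:sampling}
F=\int_0^1\omega_{Q_t(F)}\dd t .
\end{equation}
\item Conversely, let $(A_t)$ be any chain and $F=\int_0^1\omega_{A_t}\dd t$, with a finite
logarithmic moment if $d=2$. Then $A_\alpha$ is optimal for $S_\alpha$ under $F$. It is the only
optimal region if $t\mapsto W(A_t)$ is continuous at $\alpha$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) An isometry applied to both arguments leaves $S_\alpha$ unchanged. A dilation by
$\lambda$ multiplies it by $\lambda^{2-d}$ if $d\ge3$, and adds $(1-\alpha)\log\lambda$ if
$d=2$. This gives the equivariance.

Let $Q_t,c_t,p_t$ be the objects of Lemma~\ref{lem:exist} at level $t$, and let $s<t$.
By \eqref{eq:excess}, $-c_t$ is the minimal expected score at level $t$. Since
$S_t(A,y)-S_s(A,y)=(t-s)W(A)$, evaluating each of $Q_s$ and $Q_t$ at the other level gives
\begin{equation}\label{eq:constants}
(t-s)W(Q_t)\le c_s-c_t\le(t-s)W(Q_s).
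\end{equation}
Consider the continuous function
\[
v:=p_t-p_s=c_t-c_s+U^{F|_{Q_t}}-U^{F|_{Q_s}} .
\]
At infinity it tends to $-\infty$ if $d=2$, and to $c_t-c_s<0$ if $d\ge3$. So the open set
$\{v>0\}$ is bounded. It is disjoint from $Q_t$, because $p_t>0$ on it. Hence $v$ is
subharmonic on this set, with boundary value zero, and the set is empty. Thus
$0\le p_t\le p_s$, which implies $Q_s\subseteq Q_t$.

(ii) Let $\mu_{s,t}=F|_{Q_t\setminus Q_s}/(t-s)$, a probability measure on $Q_t$. From
$v\le0$ and \eqref{eq:constants} we obtain $U^{\mu_{s,t}}\le W(Q_s)$. Together with (P1),
\[
I(\mu_{s,t}-\omega_{Q_t})=I(\mu_{s,t})-W(Q_t)\le W(Q_s)-W(Q_t).
\]
For all but countably many $t$, the right-hand side tends to zero as $s\uparrow t$. Let
$\psi\in C_c^\infty(\R^d)$. The function $t\mapsto\int_{Q_t}\psi\dd F$ is Lipschitz, with limits
$0$ and $\int\psi\dd F$ at the ends of $(0,1)$. By (P2), its left derivative is
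$\int\psi\dd\omega_{Q_t}$ for all but countably many $t$. Integration yields
\eqref{eq:sampling}.

(iii) By \eqref{eq:key}, every region $A$ satisfies
\begin{equation}\label{eq:pinball}
\bar S_\alpha(A,F)\ge\ell(W(A)),\qquad
\ell(w):=\int_0^1\big(w-W(A_t)\big)^+\dd t-(1-\alpha)w,
\end{equation}
with equality for $A=A_\alpha$. The function $\ell$ is convex, and its left derivative at $w$
is the length of $\{t\mid W(A_t)<w\}$ minus $1-\alpha$. As $W(A_t)$ decreases in $t$, the
function $\ell$ is minimal at $W(A_\alpha)$. So $A_\alpha$ is optimal.

If $W(A_t)$ is continuous at $\alpha$, this minimiser of $\ell$ is unique. An optimal $A$
then has $W(A)=W(A_\alpha)$, and equality holds in \eqref{eq:key} with $L=A_t$ for almost all
$t$. For these $t$, both $I(\omega_A-\omega_{A_t})$ and $I(\omega_{A_\alpha}-\omega_{A_t})$
equal $|W(A_\alpha)-W(A_t)|$. Letting $t\to\alpha$ and using (P2), we get
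$\omega_A=\omega_{A_\alpha}$, and so $A=A_\alpha$.
\end{proof}

By part (iii), nestedness is the only constraint on region forecasts issued at several
levels. Moreover, no shape is excluded: every region $A$ is the unique optimal report under
$\omega_A$.

\begin{exmp}\label{ex}
\begin{enumerate}[(i)]
\item Let $F\in\M_+$ be elliptical, that is, the law of $m+Z\Sigma^{1/2}\Theta$ with $Z>0$
independent of $\Theta\sim\sigma$. By Newton's theorem on homoeoids
\citep[Chapter VII]{Kellogg}, the equilibrium measure of an ellipsoid is the image of $\sigma$
under an affine map taking the unit ball to the ellipsoid. With $q$ the quantile function of
$Z$, Theorem~\ref{thm:quantile}(iii) gives
\[
Q_\alpha(F)=\{y\mid (y-m)^\intercal\Sigma^{-1}(y-m)\le q(\alpha)^2\}.
\]
In particular, for every non-degenerate Gaussian law the $\alpha$-prediction region of
minimal volume beats all competitors, of whatever shape.
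\item Let $A_0$ be a union of two disjoint balls, and let $L=A_0+B(0,\eps)$ still consist of
two disjoint balls. Let $\nu$ be the convolution of $\omega_L$ with the uniform distribution
on $B(0,\eps)$. Then $\nu(A_0)=0$ and $U^\nu\le W(L)$, with equality on $A_0$ and strict
inequality off $L$. Put $F=\alpha\,\mathrm{Unif}(A_0)+(1-\alpha)\nu\in\M$. By
Theorem~\ref{thm:elicit}(iii), $A_0$ is optimal. By parts (i) and (iii) of that theorem,
every optimal region agrees with $A_0$ up to an $F$-null set and lies between $A_0$ and $L$.
So every optimal region is disconnected.
\item Let $G\in\M$ and $Q_t=Q_t(G)$. Since
$\int U^{\omega_{Q_s}}\dd\omega_{Q_t}=W(Q_{\max(s,t)})$, formula \eqref{eq:sampling} gives
$I(G)=2\int_0^1tW(Q_t)\dd t$. With independent $X,X'\sim G$ it follows that
\[
\int_0^1S_t(Q_t(G),y)\dd t=\tfrac12\E\,k(|X-X'|)-\E\,k(|X-y|).
\]
The right-hand side is the kernel score \citep[Section 5]{GR} of the Newtonian kernel. For
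$d=1$ this identity expresses the continuous ranked probability score as an integral of
interval scores.
\end{enumerate}
\end{exmp}

\begin{rem}
The score is meant for comparing given forecasts, or for fitting within a model class.
Minimising the empirical score over all of $\A$ is degenerate, since tiny balls around the
observations drive it to $-\infty$. The logarithmic score behaves in the same way on the
class of all densities.
\end{rem}

\section{Uniqueness results}\label{sec:unique}

\subsection{Quantile systems}

Call a class $\K\subseteq\A$ \emph{admissible} if it contains all balls, is invariant under
isometries, and every point of every $L\in\K$ is the vertex of a truncated open cone
contained in $L$. Examples are the convex bodies and the regions with Lipschitz boundary.
The cone condition enters only through the next lemma, which is proved in the Appendix.

\begin{lem}\label{lem:cone}
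Let $L$ belong to an admissible class, and let $\mu$ be a probability measure on $L$ whose
potential is constant on $\interior L$. Then $\mu=\omega_L$. Moreover, $g_L$ is continuous
and vanishes on all of $L$.
\end{lem}

We now replace the fair coin of the univariate case by an arbitrary equivariant rule.

\begin{defn}[Quantile system, elicitability]\label{def:system}
Let $\K$ be admissible.
\begin{enumerate}[(i)]
\item A \emph{quantile system} on $\K$ is a family $\pi=(\pi_A)_{A\in\K}$ of probability
measures such that $\pi_A(\partial A)=1$ and $\pi_{TA}=\pi_A\circ T^{-1}$ for all isometries
$T$. A chain $(A_t)$ in $\K$ \emph{generates} the distribution $\int_0^1\pi_{A_t}\dd t$,
whenever this mixture is defined.
\item A chain is \emph{simple} if it takes finitely many values. Its smallest member is
allowed to be a single point $\{y\}$, with $\pi_{\{y\}}=\delta_y$.
\item A score $S$ on $\K$ \emph{elicits $\pi$ at level $\alpha$} if two conditions hold.
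First, under the distribution generated by any simple chain with $A_\alpha\in\K$, all
expected scores are finite and $A_\alpha$ is optimal. Second,
$\bar S(B,\pi_{B'})>\bar S(B',\pi_{B'})$ for all balls $B\subsetneq B'$.
\end{enumerate}
\end{defn}

On the real line, simple chains generate the finitely supported distributions, and the first
condition in (iii) is consistency for the central interval on that class. If the chain jumps
at $\alpha$, every intermediate region is a correct report, just as for a non-unique
quantile. The second condition is much weaker than strict consistency and serves to exclude
trivial scores. Note that equivariance makes $\pi_B$ uniform on $\partial B$ for every ball
$B$.

\begin{prop}
On every admissible class, $\omega=(\omega_A)$ is a quantile system, and $S_\alpha$ elicits it
at level $\alpha$.
\end{prop}

\begin{proof}
Equivariance follows from the uniqueness in (P1). With $W(\{y\})=\infty$, inequality
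\eqref{eq:key} remains true for $L=\{y\}$, with equality if $y\in A\in\K$ by
Lemma~\ref{lem:cone}. So \eqref{eq:pinball} applies to simple chains. The second condition
follows from Theorem~\ref{thm:quantile}(iii) for a constant chain.
\end{proof}

We call a score \emph{invariant} if $S(TA,Ty)=S(A,y)$ for all isometries $T$. We call $\K$
\emph{rich} if it is admissible and contains $A\cup B$ whenever $A\in\K$ and $B$ is a ball
disjoint from $A$.

\begin{thm}[Uniqueness]\label{thm:unique}
Let $\pi$ be a quantile system on an admissible class $\K$, and suppose that a score $S$
elicits $\pi$ at some level $\alpha$.
\begin{enumerate}[\upshape(i)]
\item Then $\pi_L=\omega_L$ for every $L\in\K$ with connected interior.
\item If $S$ is invariant, then $\pi_L=\omega_L$ for every $L\in\K$.
\item If $S$ is invariant and $\K$ is rich, there are $a\in\R$ and $b>0$ such that, for every
$A\in\K$, we have $S(A,y)=a+bS_\alpha(A,y)$ for Lebesgue almost all $y$.
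\end{enumerate}
\end{thm}

The proof starts from a normal form for the score. As in the univariate characterisation of
\citet{Thomson}, the score splits into a term for size and a term for misses.

\begin{lem}\label{lem:normal}
If $S$ elicits $\pi$ at level $\alpha$, then
\begin{equation}\label{eq:normal}
S(A,y)=(1-\alpha)\varphi(A)+u_A(y)+a(y),
\end{equation}
where $u_A\ge0$ is measurable and vanishes on $A$, and
\begin{equation}\label{eq:mean}
\int u_A\dd\pi_L=\varphi(L)-\varphi(A)\qquad\text{for all }A\subseteq L\text{ in }\K.
\end{equation}
Moreover, $\varphi(B)<\varphi(B')$ for all balls $B\subsetneq B'$.
\end{lem}

\begin{proof}
Let $y\in A\subseteq A'\subseteq L$. Consider the chain which equals $\{y\}$ below $\alpha$ and
$L$ above $\alpha$. It generates $\alpha\delta_y+(1-\alpha)\pi_L$, whether we put $A$ or $A'$
at level $\alpha$. So both regions are optimal, which gives
\begin{equation}\label{eq:tie}
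\frac{S(A',y)-S(A,y)}{1-\alpha}=\frac{\bar S(A,\pi_L)-\bar S(A',\pi_L)}{\alpha}.
\end{equation}
The left-hand side does not depend on $L$, and the right-hand side does not depend on $y$.
Call the common value $m(A,A')$. It is additive along inclusions, and any finitely many
regions lie in a common ball. Hence $\varphi(A):=m(B(0,1),B)-m(A,B)$ does not depend on the
ball $B\supseteq A\cup B(0,1)$, and $m(A,A')=\varphi(A')-\varphi(A)$. For the same reason,
$a(y):=S(A,y)-(1-\alpha)\varphi(A)$ is the same for all $A\in\K$ containing $y$.

Define $u_A$ by \eqref{eq:normal}, so that $u_A=0$ on $A$. For $A\subseteq L$, using
\eqref{eq:tie} with $A'=L$,
\[
\alpha\, m(A,L)=\bar S(A,\pi_L)-\bar S(L,\pi_L)=\int u_A\dd\pi_L-(1-\alpha)\,m(A,L).
\]
This proves \eqref{eq:mean} and the strict monotonicity on balls. Finally, let $y$ be
arbitrary and let $B\supseteq A\cup\{y\}$ be a ball. Then $B$ is optimal under
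$\alpha\delta_y+(1-\alpha)\pi_B$. By \eqref{eq:normal} and \eqref{eq:mean}, the expected score of
$A$ exceeds that of $B$ by $\alpha u_A(y)$. Hence $u_A(y)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
(i) We extract from the score a radial vector field which integrates to zero under every
$\pi_L$ with $L$ containing a small ball, and show that it is Newton's force field. Fix $r>0$
and let $B=B(0,r)$. By \eqref{eq:mean} for concentric balls, the spherical means of $u_B$ about
the origin are locally bounded. So $u_B$ is locally integrable, and the same holds for any
other ball.

\emph{Step 1: a non-zero first moment.} On $\Omega=\{(w,s)\mid r+|w|<s<2r\}$ define
\[
M(w,s)=\int u_B(w+s\theta)\dd\sigma(\theta),\qquad
D(w,s)=\int u_B(w+s\theta)\,\theta\dd\sigma(\theta).
\]
Then $\partial_sM=\operatorname{div}_wD$ in the sense of distributions. For a smooth function
in place of $u_B$ this is the chain rule, and the general case follows by approximation in
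$L^1_{\mathrm{loc}}$. By \eqref{eq:mean}, $M(w,s)=\varphi(B(w,s))-\varphi(B)$ is strictly
increasing in $s$. So $D$ does not vanish almost everywhere. Choose $w$ and $\eps>0$ such that
\[
J=\{s\mid(w,s)\in\Omega,\ |D(w,s)|>\eps\}
\]
has positive measure. Let $\rho\in J$ be a density point of $J$ at which the monotone function
$s\mapsto\varphi(B(w,s))$ is continuous. Put $B'=B(w,\rho)$ and
\[
h=u_B-u_{B'}-\varphi(B')+\varphi(B).
\]
By \eqref{eq:mean}, $\int h\dd\pi_L=0$ for all $L\in\K$ containing $B'$. Since $u_{B'}\ge0$, all
$s\in J$ slightly larger than $\rho$ satisfy
\begin{equation}\label{eq:dipole}
\Big|\int h(w+s\theta)\,\theta\dd\sigma(\theta)\Big|
\ge\eps-\big(\varphi(B(w,s))-\varphi(B')\big)>0,
\end{equation}
and these $s$ form a set of positive measure.

\emph{Step 2: averaging over isometries.} Let $\eta$ be a smooth probability density supported
in $B(0,\tau)$, and let $\tilde h(y)=\int h(y+x)\eta(x)\dd x$. By translation equivariance and
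Fubini's theorem, $\int\tilde h\dd\pi_L=0$ whenever $L\supseteq B(w,\rho+\tau)$. As $\tau\to0$,
we have $\tilde h\to h$ in $L^1_{\mathrm{loc}}$. By \eqref{eq:dipole} we can therefore fix
$\tau$ and $s_0\in(\rho+\tau,2r)$ such that
\[
e:=\int\tilde h(w+s_0\theta)\,\theta\dd\sigma(\theta)\ne0 .
\]
Using the Haar probability measure on the orthogonal group, define the smooth vector field
\[
H(y)=\int\tilde h(w+Oy)\,O^{-1}e\dd O .
\]
It satisfies $H(Oy)=OH(y)$ for all orthogonal $O$, so $H(y)=f(|y|)\,y$ for $y\ne0$ and some
scalar function $f$. For $|y|=s_0$ we have $\langle H(y),y\rangle=s_0|e|^2$, so
$f(s_0)\ne0$. By equivariance of $\pi$,
\begin{equation}\label{eq:H}
\int H\dd\pi_L=0\qquad\text{for all $L\in\K$ containing }B(0,s_0).
\end{equation}

\emph{Step 3: identification of the field.} Apply \eqref{eq:H} to $L=B(z,s)$ with $s>s_0$ and
$z$ near zero, and take the divergence in $z$ at $z=0$. This shows that the radial function
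$\operatorname{div}H$ has mean zero on every centred sphere of radius $s>s_0$. Hence it
vanishes there, that is, $sf'(s)+d\,f(s)=0$. So $H(y)$ is a non-zero constant multiple of
$y/|y|^d$ for $|y|\ge s_0$.

Now let $L\in\K$ and $B(z,2r)\subseteq L$. Applying \eqref{eq:H} to $L-z$ gives
\[
\int\frac{y-z}{|y-z|^d}\dd\pi_L(y)=0,\qquad\text{that is,}\qquad\nabla U^{\pi_L}(z)=0 .
\]
Since $r$ was arbitrary, $U^{\pi_L}$ is locally constant on $\interior L$. If the interior is
connected, Lemma~\ref{lem:cone} gives $\pi_L=\omega_L$.

(ii) If $S$ is invariant, so is the function $m$ defined by \eqref{eq:tie}. Two balls of equal
radius are exchanged by a reflection which fixes a ball containing both. So
$\varphi(B(z,r))=:\phi(r)$ does not depend on $z$, and
$a(y)=S(B(y,1),y)-(1-\alpha)\phi(1)$ is constant. Hence $u_{B(z,r)}$ is radial about $z$, and
\eqref{eq:mean} for concentric balls gives $u_{B(z,r)}(y)=\phi(|y-z|)-\phi(r)$ for
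$|y-z|\ge r$. Inserting this in \eqref{eq:mean} with $r$ small yields
\begin{equation}\label{eq:shell}
\int\phi(|y-z|)\dd\pi_L(y)=\varphi(L)\qquad\text{for all }L\in\K,\ z\in\interior L .
\end{equation}
Let $\chi\in C_c^\infty(\R^d\setminus\{0\})$ be radial. By \eqref{eq:shell} for centred balls,
$\int\phi(|y|)\chi(y+z)\dd y$ is constant for $z$ near zero. So
$\int\phi(|y|)\Delta\chi(y)\dd y=0$, and by rotational averaging this holds for non-radial
$\chi$ too. Thus $\phi(|y|)$ agrees almost everywhere with a radial harmonic function on
$\R^d\setminus\{0\}$. As $\phi$ is strictly increasing, $\phi=a_0-bk$ everywhere, with $b>0$.
Now \eqref{eq:shell} says that $U^{\pi_L}$ is constant on the whole of $\interior L$. By
Lemma~\ref{lem:cone},
\begin{equation}\label{eq:phi}
\pi_L=\omega_L\quad\text{and}\quad\varphi(L)=a_0-bW(L)\qquad\text{for all }L\in\K.
\end{equation}
Part (iii) is proved in the Appendix.
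\end{proof}

\subsection{Affine equivariance and convexity}

Affine equivariance and convexity are often demanded of multivariate quantile regions.
For quantile systems, each of them conflicts with elicitability.

\begin{cor}\label{cor:impossible}
Let $\pi$ be a quantile system on an admissible class $\K$ which is elicited by some score at
some level.
\begin{enumerate}[\upshape(i)]
\item If $\K$ contains all rectangular boxes, then $\pi$ is not affine equivariant.
\item If $\K$ consists of convex bodies, then some $F\in\M$ is generated by no chain in $\K$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) Each closed face of a cube has mass at least $1/(2d)$. Under affine equivariance the same
holds for $A_\eps=[0,1/2]\times[0,\eps]^{d-1}$. For small $\eps$ the kernel is non-negative on
$A_\eps\times A_\eps$, so the face at $x_1=0$ gives
$I(\pi_{A_\eps})\ge(2d)^{-2}k(d\eps)$.

In contrast, the uniform distribution on $A_\eps$ has energy $o(k(\eps))$. To see this, write
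the difference of two independent uniform points as $(V_1,\eps V)$, where the law of
$(V_1,V)$ does not depend on $\eps$. For $d=2$, the energy is at most
$\E(-\log|V_1|)<\infty$. For $d\ge3$, it equals $k(\eps)\,\E|(V_1/\eps,V)|^{2-d}$. This
expectation tends to zero by dominated convergence, since $V$ has a bounded density on
$\R^{d-1}$ and so $\E|V|^{2-d}<\infty$. Hence $\pi_{A_\eps}\ne\omega_{A_\eps}$ for small $\eps$,
contradicting Theorem~\ref{thm:unique}(i).

(ii) Here $\pi=\omega$ by Theorem~\ref{thm:unique}(i). If a chain in $\K$ generates $F$, then
$F$ has a convex optimal region for $S_\alpha$ by Theorem~\ref{thm:quantile}(iii). The
distribution in Example~\ref{ex}(ii) has none.
\end{proof}

\subsection{A characterisation of the capacity score}

One may ask whether the sampling representation in Definition~\ref{def:system} is too strong a
requirement. For scores built like the interval score, it follows from two simpler demands:
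the regions at all levels determine the distribution, and nested reports never contradict
each other. We need these demands only in their most elementary cases.

\begin{thm}\label{thm:char}
Let $\K$ be rich, and let
\[
R_t(A,y)=(1-t)\varphi(A)+u_A(y),\qquad t\in(0,1),
\]
be invariant scores on $\K$, where each $u_A$ is continuous, zero on $A$ and positive off $A$.
Then $\varphi=a-bW$ and $u_A=bg_A$ for all $A\in\K$, with constants $a\in\R$ and $b>0$, if and
only if the following two conditions hold.
\begin{enumerate}[\upshape(a)]
\item For each $L\in\K$, exactly one distribution on $L$ makes $L$ optimal at all levels, and
this distribution gives no mass to $\interior L$.
\item For all $A\subseteq L$ in $\K$ and $\beta\in(0,1)$, some distribution on $L$ makes $A$
optimal at all levels below $\beta$ and $L$ optimal at all levels above $\beta$.
\end{enumerate}
\end{thm}

The last clause of (a) is a coverage requirement, since the interior of a correct region at
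level $t$ should have probability at most $t$.

\begin{proof}
Assume (a) and (b), and let $\pi_L$ be the distribution in (a). By uniqueness and invariance,
$\pi$ is a quantile system. Letting $t\to0$ in the optimality of $L$ gives
$\int u_A\dd\pi_L\ge\varphi(L)-\varphi(A)$ for all $A\in\K$.

Now let $A\subseteq L$, and let $F_\beta$ be as in (b). Expected scores are affine in $t$, so
both $A$ and $L$ are optimal at level $\beta$. Hence
$\int u_A\dd F_\beta=(1-\beta)(\varphi(L)-\varphi(A))$. The set $L$ is compact and the penalties
are continuous, so any weak limit point of $F_\beta$ as $\beta\to0$ makes $L$ optimal at all
levels. It therefore equals $\pi_L$, and $\int u_A\dd\pi_L=\varphi(L)-\varphi(A)$.

Thus \eqref{eq:key} holds with $(u,\pi,-\varphi)$ in place of $(g,\omega,W)$. It also holds for
$L=\{y\}$ if we set $\varphi(\{y\})=-\infty$. The argument in \eqref{eq:pinball} now shows that
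$A_\alpha$ is optimal for $R_\alpha$ under the distribution generated by a simple chain. For
balls $B\subsetneq B'$ we have
$\bar R_\alpha(B,\pi_{B'})-\bar R_\alpha(B',\pi_{B'})=\alpha\int u_B\dd\pi_{B'}>0$. So $R_\alpha$
elicits $\pi$. By Theorem~\ref{thm:unique}(iii) and continuity, $R_\alpha-bS_\alpha$ is constant
for some $b>0$. Evaluating at $y\in A$ identifies $\varphi$, and then $u_A$.

Conversely, it suffices to treat $R_t=S_t$. By Theorem~\ref{thm:quantile}(iii), condition (b)
holds with $\beta\omega_A+(1-\beta)\omega_L$, and $\omega_L$ has the properties in (a). Let $F$
be any distribution on $L$ which makes $L$ optimal at all levels. Comparing $L$ with a ball
$B$ and letting $t\to0$ gives $\int U^F\dd\omega_B\le W(L)$. Shrinking $B$ to a point and using
lower semicontinuity yields $U^F\le W(L)$ everywhere. So $I(F)\le W(L)$, and $F=\omega_L$ by
(P1).
\end{proof}

\section{Connections to the literature}\label{sec:literature}

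\subsection{Statistical forecast evaluation}

In the language of \citet{FFHR}, $Q_\alpha$ is an elicitable specification of the class of
$\alpha$-prediction regions. \citet{BG} characterise the interval score by translation
invariance and symmetry among the standard consistent scores for the central interval.
Theorem~\ref{thm:unique}(iii) is a multivariate counterpart of their result.

The closest earlier scores on general sets are the excess mass score for density level sets
\citep{Hartigan} and the level set scores of \citet{Meng}, who also decompose multivariate
scoring rules into scores for sets. These scores, like those of \citet{FFHR} for Vorob'ev
quantiles, integrate a local quantity over the reported set. They fix a threshold, so the
probability content of the optimal set depends on the distribution. The capacity score is not
additive in the set, and it fixes the probability content instead.

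\subsection{Multivariate quantiles and machine learning}

Geometric quantiles \citep{Chaudhuri} are elicitable point by point, but the regions they
trace out have no fixed coverage. Transport-based regions \citep{CGHH,Hallin} have exact
coverage and are derived from a map which is determined for all levels at once. The Gauss map
transport of \citet{BK} produces nested convex sets. It corresponds to the quantile system in
which $\pi_A$ is the law of the maximiser of $\langle\Theta,\cdot\rangle$ on $A$, with
$\Theta\sim\sigma$. This law has atoms when $A$ is a polytope. So by
Theorem~\ref{thm:unique}(i), that system is not elicitable on the convex bodies at any level.

In support vector data description \citep{TD} and one-class classification
\citep{Scholkopf}, a hinge loss controls the fraction of uncovered observations. With a linear
kernel, the former gives a score for balls. With richer kernels the shapes are flexible, but
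the loss then depends on a decision function and not only on the region it defines. Our
uniqueness results do not exclude other elicitable regions with exact coverage. They concern
regions which also behave like quantiles, in the sense of Definition~\ref{def:system} or
Theorem~\ref{thm:char}.

\subsection{Potential theory}

For $d=2$, the quantity $-\bar S_\alpha(A,F)/\alpha$ is the functional of \citet{MS} for the
external field $-U^F/\alpha$. It is classical that the support of the weighted equilibrium
measure maximises this functional \citep[Section IV.1]{ST}; see \citet{DOSW} for Riesz kernels
in $\R^d$. Up to null sets, the regions $Q_t(F)$ are thus Coulomb gas droplets. Their growth in
$t$ is a weak Hele-Shaw flow \citep{HM}, closely related to partial balayage \citep{GS}.
Formula \eqref{eq:sampling} and Theorem~\ref{thm:quantile}(iii) have precursors in
\citet{BR}, for external fields on the line, and in \citet{RW}, who realise smooth increasing
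families of planar domains as Hele-Shaw flows. Lemma~\ref{lem:exist} uses a constrained energy
problem of the kind studied by \citet{DS}. The step from \eqref{eq:shell} to \eqref{eq:phi} is
the classical converse of Newton's shell theorem.

We have not decided whether invariance can be dropped from Theorem~\ref{thm:unique}(ii). A
description of all consistent scores for $Q_\alpha$, and rates for estimating these regions,
are further natural questions.

\appendix
\section{Technical proofs}

\begin{proof}[Proof of Lemma~\ref{lem:cone}]
Let $U^\mu=c$ on $\interior L$, and let $x\in L$. Lower semicontinuity gives $U^\mu(x)\le c$. A
cone in $\interior L$ with vertex $x$ fills a fixed fraction $\kappa>0$ of every small ball
about $x$. Given $\eps>0$, we have $U^\mu\ge U^\mu(x)-\eps$ on such a ball if it is small enough.
Superharmonicity then gives
\[
U^\mu(x)\ge\kappa c+(1-\kappa)\big(U^\mu(x)-\eps\big).
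\]
Letting $\eps\to0$ shows that $U^\mu=c$ on $L$. Therefore
\[
I(\mu)=c=\int U^\mu\dd\omega_L=\int U^{\omega_L}\dd\mu\le W(L),
\]
and $\mu=\omega_L$ by (P1). The same argument applied to $\omega_L$ gives $g_L=0$ on $L$. Being
non-negative and upper semicontinuous, $g_L$ is continuous at every point of $L$. Off $L$ it
is harmonic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}(iii)]
In view of \eqref{eq:normal}, \eqref{eq:phi} and the constancy of $a(\cdot)$, it remains to
show that $h:=u_A-bg_A$ vanishes almost everywhere. It vanishes on all of $A$ by
Lemma~\ref{lem:cone}. Let $B(x,3r)$ be disjoint from $A$, and put $L=A\cup B(x,r)\in\K$. By
\eqref{eq:mean}, \eqref{eq:phi} and \eqref{eq:key}, we have $\int h\dd\omega_L=0$. Hence
\begin{equation}\label{eq:small}
\int_{\partial B(x,r)}h\dd\omega_L=0 .
\end{equation}

The function $g_L$ vanishes on $B(x,r)$, and it is positive and harmonic for $r<|y-x|<3r$. By
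Harnack's inequality, its values on the sphere of radius $2r$ differ by at most a factor
$C_d$ depending only on $d$. By the maximum principle, for $r\le|y-x|\le2r$ it lies between two
positive multiples of $k(r)-k(|y-x|)$ whose ratio is at most $C_d$. The density of $\omega_L$ on
$\partial B(x,r)$ is proportional to the normal derivative of $g_L$. So this density is
positive, and its values also differ by at most the factor $C_d$.

Since $h\ge-bg_A$ is locally bounded below, \eqref{eq:small} shows that the means of $|h|$ on
small spheres about $x$ are bounded. Thus $h$ is locally integrable off $A$. Moreover,
\eqref{eq:small} gives
\[
|h(x)|\le C_d\int|h(x+r\theta)-h(x)|\dd\sigma(\theta)\qquad\text{for all small }r .
\]
Averaging over the radii shows that $h(x)=0$ at every Lebesgue point $x\notin A$.
\end{proof}

\end{document}
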